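\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\ThetaP}{\Theta_2\mathrm{P}}
\newcommand{\DeltaP}{\Delta_2\mathrm{P}}
\newcommand{\cms}{\textnormal{\textsc{CardMinSat}}}
\newcommand{\sat}{\textnormal{\textsc{Sat}}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
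\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\phi}{\varphi}

\title{How Hard Is Reasoning with Cardinality-Minimal Models\\ over Finite Domains?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \cms\ problem asks whether a given variable is true in a cardinality-minimal model of a formula. For Boolean constraint languages it is known to be either tractable or $\ThetaP$-complete. We classify it for every constraint language over every finite domain, with an arbitrary set of values designated as true. The problem is always either $\ThetaP$-complete or decidable with a constant number of queries to an $\NP$-oracle. In the second case it is in $\PP$, $\NP$-complete, $\coNP$-complete, or hard for both $\NP$ and $\coNP$. The two-way dichotomy persists whenever the language has an idempotent Siggers polymorphism, and hence for the many-valued Krom fragment. In general it fails, already on three elements, and every level of the Boolean hierarchy occurs. We also show that the question of the exact level encodes the complexity of promise constraint satisfaction problems.
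\end{abstract}

\section{Introduction}

Satisfiability for a fixed constraint language is either tractable or $\NP$-complete. Schaefer \cite{Sch} proved this for two truth values, and Bulatov \cite{Bul} and Zhuk \cite{Zhu} for all finite domains. Many reasoning tasks, however, concern only the \emph{best} models of a formula. In diagnosis one wants as few faults as possible, and in belief revision as few changes as possible. Such tasks often belong to $\ThetaP$, the class of problems decidable with logarithmically many $\NP$-queries, and a proof of $\NP$-hardness does not settle their complexity.

The basic task of this kind is \cms. Creignou, Pichler and Woltran \cite{CPW} classified it for Boolean Krom languages: it is tractable for Horn and width-2 affine languages, and $\ThetaP$-complete for the others. Creignou, Olive and Schmidt \cite{COS} extended this to all Boolean languages, where the 0-valid ones form the only further tractable case. To our knowledge this is the most general classification so far. Both proofs go through Post's lattice, which has no usable counterpart for larger domains.

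We consider an arbitrary finite domain $D$ and a set $T\subseteq D$ of \emph{true} values. The cardinality of a model is the number of variables with a true value. One might expect the same dichotomy to hold in this setting. The following example shows that it does not, unless the polynomial hierarchy collapses.

\begin{exa}\label{ex:conp}
Let $D=\{0,1,2\}$, $T=\{2\}$ and $R=\{100,010,001,222\}$. In a model of an $R$-formula, each connected component is either constantly $2$ or a solution of a 1-in-3 instance. So $x$ is true in a cardinality-minimal model exactly if its component has no 1-in-3 solution. This is $\coNP$-complete. (An instance can be made connected by adding $R(x,v,v')$ for every variable $v$, with $x$ and all $v'$ fresh.)
\end{exa}

The dichotomy for valued constraint satisfaction \cite{KKR,KO,Bul,Zhu} tells us when the minimum cardinality can be computed efficiently. It does not distinguish Example~\ref{ex:conp} from a $\ThetaP$-complete problem. For that purpose we have to know when many $\NP$-hard subproblems can affect one variable, and in which direction they affect it.

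\smallskip\noindent
The {\bf main contributions} are the following.
\begin{itemize}
\item \emph{Hardness from linear programming.} After introducing weights in Section~\ref{sec:weights}, we show in Section~\ref{sec:gap} that one integrality gap implies $\ThetaP$-hardness, provided that the gap survives the removal of all values that occur in no model.
\item \emph{Easy models and jumps.} In Section~\ref{sec:jumps} we study a model relative to a constant number of known ones. Either a polynomial-time bound accounts for its cost, or it yields a hardness gadget whose behaviour on both positive and negative inputs is known exactly.
\item \emph{Classification over all finite domains.} Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:class}, shows that \cms\ is $\ThetaP$-complete or lies in the Boolean hierarchy, and divides the second case into four. It puts no condition on $D$, $T$ or the language. We also identify the tractable languages and treat weights given in binary.
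\item \emph{The Boolean hierarchy.} In Section~\ref{sec:bh} we realize each level of this hierarchy and relate the exact level to promise problems.
\end{itemize}

Several tools come from earlier work. Relations defined by optimal solutions are standard in valued constraint satisfaction \cite{KO,FZ}, and the alternative between linear programming and $\NP$-hardness goes back to Thapper and \v{Z}ivn\'y \cite{TZ}. Turning an instance into a language is an idea from \cite{KRT,KKR}, and encoding graphs by identities is one from \cite{BMOOPW,BBKO}. Comparing numbers of positive instances as a source of $\ThetaP$-hardness is studied in \cite{LM}.

\section{Preliminaries}

{\bf Constraint languages.}
A \emph{constraint language} $\Gamma$ is a finite set of relations on a finite set $D$. For any set $\Delta$ of relations, a \emph{$\Delta$-formula} $\phi$ is a conjunction of constraints $R(v_1,\dots,v_r)$ with $R\in\Delta$ over a finite set $\var(\phi)$ of variables. We allow variables that occur in no constraint; this does not affect the complexity. The set of models is $\Mod(\phi)$, and $\sat(\Gamma)$ is the satisfiability problem. For $T\subseteq D$ we write $\chi$ for the indicator function of $T$ and call the values outside $T$ \emph{false}.

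\begin{quote}
\begin{tabular}{@{}ll}
\textsl{Problem:} & $\cms(\Gamma,T)$\\
\textsl{Input:} & A $\Gamma$-formula $\phi$ and a variable $x\in\var(\phi)$.\\
\textsl{Question:} & Is $s(x)\in T$ for some $s\in\Mod(\phi)$ that minimizes $\sum_v\chi(s(v))$?
\end{tabular}
\end{quote}

\noindent
{\bf Complexity classes.}
All reductions are polynomial-time many-one. The classes $\DeltaP=\PP^{\NP}$ and $\ThetaP=\PP^{\NP[O(\log n)]}$ are closed under complement. The latter also consists of the problems decidable with one round of polynomially many $\NP$-queries \cite{BussHay}. Binary search puts $\cms(\Gamma,T)$ in $\ThetaP$.

A language is in $\BH_k$ if there are $\NP$-sets $L_1\supseteq\dots\supseteq L_k$ such that it consists of the words lying in an odd number of them. Thus $\BH_1=\NP$ and $\BH_2=\DP$. The \emph{Boolean hierarchy} $\bigcup_k\BH_k$ is the class of problems decidable with a constant number of $\NP$-queries. If it collapses, so does the polynomial hierarchy \cite{Kadin}.

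\begin{thm}[\cite{CPW}]\label{thm:or}
For $D=\{0,1\}$ and $\mathrm{Or}_2=\{01,10,11\}$, the problem $\cms(\{\mathrm{Or}_2\},\{1\})$ is $\ThetaP$-complete.
\end{thm}

\noindent
{\bf Clones.}
A \emph{polymorphism} of a set of relations is an operation that, applied coordinatewise, preserves each of them. A \emph{clone} is a set of operations that contains the projections and is closed under composition. A relation is invariant under all polymorphisms of $\Delta$ exactly if it is definable from $\Delta$ and equality by conjunction and existential quantification \cite{Gei,BKKR}.

An operation $f$ is \emph{idempotent} if $f(a,\dots,a)=a$ for all $a$. It is \emph{cyclic} if its arity is at least $2$ and it is invariant under cyclic shifts of its arguments. It is a \emph{Siggers operation} if $f(a,b,c,a)=f(b,a,b,c)$ for all $a,b,c$. A \emph{coordinate selector} of a clone assigns an index $\xi(f)\in\{1,\dots,n\}$ to each $n$-ary member $f$, so that $f(y_1,\dots,y_n)=g(y_{\pi(1)},\dots,y_{\pi(m)})$ implies $\xi(f)=\pi(\xi(g))$. This is also known as a minion homomorphism to the projections.

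\begin{thm}\label{thm:clones}
Let $\mathcal A$ be a clone on a finite set.
\begin{enumerate}
\item[(a)] The following are equivalent: $\mathcal A$ contains a Siggers operation; $\mathcal A$ contains a cyclic operation; $\mathcal A$ has no coordinate selector \textup{(\cite{Sig,KMM,BK}; see \cite[Theorem~1.4]{BOP})}.
\item[(b)] If all members of $\mathcal A$ are idempotent and none is cyclic, then there is an invariant set $S$ with a partition into nonempty classes $S_0,S_1$ on which every member of $\mathcal A$ acts as a projection \textup{\cite{BJ,BK}}.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Bul,Zhu}]\label{thm:csp}
If $\Gamma$ has a Siggers polymorphism, then one can decide in polynomial time whether a $\Gamma$-formula has a model, and find one if so. Otherwise $\sat(\Gamma)$ is $\NP$-complete.
\end{thm}

If the Siggers polymorphism is idempotent, it preserves all singletons, so the values of some variables may also be prescribed.

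\smallskip\noindent
{\bf Weights and linear programming.}
A \emph{cost system} $(D,\Gamma,K)$ is a constraint language together with a finite set $K$ of functions $D\to\{0,1\}$. A \emph{weighted formula} $(\phi,w)$ has a rational weight $w(v,\kappa)\ge0$ for each variable $v$ and each $\kappa\in K$. The \emph{pattern} of an assignment $s$ is the vector $(\kappa(s(v)))_{v,\kappa}$, and
\[
\cost(s)=\sum_{v,\kappa}w(v,\kappa)\,\kappa(s(v)).
\]
Models of least cost are \emph{optimal}, and their cost is $\opt(\phi,w)$. Weights are \emph{generic} if they are positive and distinct patterns have distinct costs. Any weights can be made generic by an arbitrarily small change. Unless we say otherwise, $K=\{\chi\}$, and we write $w(v)$.

Let $L=(L_v)_v$ be a family of subsets of $D$. Consider probability distributions $\mu_v$ on $L_v$ for each variable $v$, and $\mu_c$ on $R$ for each constraint $c=R(v_1,\dots,v_r)$, such that the $i$-th marginal of $\mu_c$ is $\mu_{v_i}$. Then $\LP(\phi,w,L)$ is the minimum of $\sum_{v,\kappa}w(v,\kappa)\,\mathbb E_{\mu_v}\kappa$ over all such families, or $\infty$ if there is none. It is computable in polynomial time, and it is at most the cost of any model $s$ with $s(v)\in L_v$ for all $v$. Put
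\[
F(\phi)_v=\{s(v):s\in\Mod(\phi)\}.
\]
A \emph{cyclic fractional polymorphism} of a cost system is a probability distribution on cyclic polymorphisms $g$ of $\Gamma$, all of one arity $n$, such that $\mathbb E_g\,\kappa(g(a_1,\dots,a_n))\le\frac1n\sum_i\kappa(a_i)$ for all $\kappa\in K$ and $a_1,\dots,a_n\in D$. The next theorem is a special case of the result of Kolmogorov, Krokhin and Rol\'inek on $(1,\infty)$-minimal instances.

\begin{thm}[\cite{KKR}]\label{thm:kkr}
If a cost system $(D,\Gamma,K)$ has a cyclic fractional polymorphism, then $\LP(\phi,w,F(\phi))=\opt(\phi,w)$ for every satisfiable weighted $\Gamma$-formula.
\end{thm}

\section{Weighted variants of \cms}\label{sec:weights}

Fix a cost system $(D,\Gamma,K)$. Let $\cO$ be the set of all relations
\[
\{(s(v_1),\dots,s(v_r)) : s\text{ is an optimal model of }(\phi,w)\},
\]
where $(\phi,w)$ is a satisfiable weighted $\Gamma$-formula and the $v_i$ need not be distinct. Since weights may be zero, $\cO$ contains equality and the nonempty relations of $\Gamma$. Let $\cC$ be the clone of polymorphisms of $\cO$.

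\begin{lem}\label{lem:sim}
Let $\Delta\subseteq\cO$ be finite. From a satisfiable $\Delta$-formula $\phi$ with integer weights $w$ one can compute in polynomial time a $\Gamma$-formula $\phi'$ with integer weights $w'$, and a map $v\mapsto v'$ of variables, with the following properties. The optimal models of $(\phi,w)$ are exactly the maps $v\mapsto s(v')$ with $s$ optimal for $(\phi',w')$. Moreover $w'(v',\kappa)\ge w(v,\kappa)$, and $w'$ is bounded by a polynomial in $|\phi|$ and $\sum w$.
\end{lem}
\begin{proof}
Fix a defining formula with integer weights for each relation in $\Delta$. Replace every constraint by a fresh copy of its definition, with weights multiplied by $N=1+\sum w$, and keep the weights $w$. When variables are identified, add their weights. Each model of $\phi$ extends to a model in which every copy is optimal. A non-optimal copy costs at least $N$ more, and this cannot be compensated. So the optimal models are those in which all copies are optimal and the cost with respect to $w$ is least.
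\end{proof}

Hence the optimal models of a satisfiable weighted $\cO$-formula, projected to any tuple of variables, form a relation in $\cO$. With zero weights, we see that $\cO\cup\{\emptyset\}$ is closed under conjunction and existential quantification. Therefore
\begin{equation}\label{eq:galois}
\cO\text{ is the set of all nonempty $\cC$-invariant relations.}
\end{equation}
In particular, for each $n$, the tables of the $n$-ary members of $\cC$ form a relation in $\cO$.

Now let $K=\{\chi\}$, and fix weights and a variable $x$. A nonempty set of assignments \emph{answers yes} if all its cheapest members make $x$ true, and \emph{answers no} if they all make $x$ false. We call $(\phi,w,x)$ \emph{decided} if $\Mod(\phi)$ is nonempty and answers yes or no.

\begin{lem}\label{lem:unweight}
Let $\Delta\subseteq\cO$ be finite. From a decided instance over $\Delta$, with integer weights in unary, one can compute in polynomial time an instance of $\cms(\Gamma,T)$ with the same answer.
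\end{lem}
\begin{proof}
By Lemma~\ref{lem:sim} we may start from a $\Gamma$-formula, say with $n$ variables. Replacing $w$ by $(n+1)w+1$ makes the weights positive and creates no new optimal models. Next replace each variable $v$ by $w(v)$ copies, and impose each constraint for every choice of one copy per variable.

A model of the old formula gives a model of the new one whose cardinality equals its cost. Conversely, given a model $s$ of the new formula, select for each variable a false copy if there is one, and any copy otherwise. This gives a model of the old formula whose cost is at most the cardinality of $s$. Equality holds only if the copies of each variable are all true or all false. So any copy of $x$ serves as the query variable.
\end{proof}

In the other direction, give an instance $(\phi,x)$ of $\cms(\Gamma,T)$ the \emph{standard weights}: $w(x)=1$, and $w(v)=2$ for $v\neq x$. An assignment then has odd cost exactly if it makes $x$ true. So every nonempty set of assignments answers yes or no. If $\phi$ is satisfiable, then $\Mod(\phi)$ gives the answer of the instance.

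\section{$\ThetaP$-hardness from an integrality gap}\label{sec:gap}

\begin{defi}
The pair $(\Gamma,T)$ is \emph{tight} if $\LP(\phi,w,F(\phi))=\opt(\phi,w)$ for every satisfiable weighted $\cO$-formula $(\phi,w)$.
\end{defi}

Tightness is not the same as tractability, because $F(\phi)$ may be hard to compute. The aim of this section is the following statement.

\begin{prop}\label{prop:gap}
If $(\Gamma,T)$ is not tight, then $\cms(\Gamma,T)$ is $\ThetaP$-hard.
\end{prop}

We first treat \emph{reflexive} cost systems, in which every relation contains all constant tuples. The usual algebraic argument encodes Boolean constraints by optimal models. Reflexivity allows us to encode Boolean weights as well.

\begin{lem}\label{lem:reflexive}
Let $(\Sigma,\Lambda,K)$ be a reflexive cost system with no cyclic fractional polymorphism. There is $\beta\in\{0,1\}$ such that the following holds for every Boolean constraint language $\Gamma_0$ with true value $1$. Given a decided instance $(\psi,w_0,x)$ over $\Gamma_0$ with positive integer weights and answer $b\in\{0,1\}$, one can compute in polynomial time a weighted $\Lambda$-formula, a variable $z$ and $\kappa\in K$ such that $\kappa(s(z))=b\oplus\beta$ in all optimal models $s$. The new weights are integers bounded by a polynomial in $|\psi|$ and $\sum w_0$.
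\end{lem}
\begin{proof}
Let $\cC_\Lambda$ be the clone that Section~\ref{sec:weights} associates with the system.

\smallskip\noindent\emph{Step 1: $\cC_\Lambda$ has no cyclic operation.}
Suppose that $h\in\cC_\Lambda$ is cyclic of arity $n$. Consider the $\Lambda$-formula on the variable set $\Sigma^n$ whose models are the $n$-ary polymorphisms of $\Lambda$. Take any weights $w$, and let $\bar w$ be their average under cyclic shifts of $\Sigma^n$. The $n$ shifts of a $\bar w$-optimal model are optimal. Applying $h$ to them gives an optimal model $g$ that is a cyclic operation. Its cost is at most the average cost of the $n$ projections, and neither quantity changes if we replace $\bar w$ by $w$. So for every $w\ge0$ some cyclic polymorphism $g$ satisfies
\[
\sum_{\bar a,\kappa}w(\bar a,\kappa)\Bigl(\kappa(g(\bar a))-\frac1n\sum_i\kappa(a_i)\Bigr)\le0 .
\]
The minimax theorem now gives a cyclic fractional polymorphism, a contradiction.

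\smallskip\noindent\emph{Step 2: passing to a core.}
Choose a unary $e\in\cC_\Lambda$ whose range $C$ is as small as possible. Taking a power, we may assume that $e$ fixes $C$ pointwise. Restrict the system to $C$, and denote the resulting objects by $\Lambda'$, $\cO'$ and $\cC'$. Since $e$ maps optimal models to optimal models, every weighted formula has the same optimum over $C$ as over $\Sigma$. It follows that $h(e(y_1),\dots,e(y_n))$ belongs to $\cC_\Lambda$ whenever $h\in\cC'$. Hence $\cC'$ has no cyclic operation, and its unary members form a group $\cG$ of permutations of $C$.

We also view $\cG$ as a relation in $\cO'$, with coordinates indexed by $C$. Give the formula $\cG((a_c)_{c\in C})$ weight $1$ on a single pair $(a_c,\kappa)$. Its set of optimal models is invariant under $\cG$, so it is all of $\cG$. Thus $\kappa(\sigma(c))=\kappa(c)$ for all $\sigma\in\cG$; that is, $\cG$ preserves patterns.

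Apply Theorem~\ref{thm:clones}(b) to the idempotent members of $\cC'$, and choose $S=S_0\cup S_1$ minimal. Then no proper subset of $S$ that is invariant under these operations meets both classes. Fix $d\in S_1$ and $d'\in S_0$.

\smallskip\noindent\emph{Step 3: a gadget that charges for one class.}
Let $\alpha$ be a weighted $\Lambda'$-formula whose optimal models project to $\cG$ on the variables $(a_c)_{c\in C}$. For $i\in\{0,1\}$, let $\gamma_i$ be the least cost of a model of $\alpha$ with $a_d=d$ and $a_{d'}\in S_i$. We claim that
\begin{equation}\label{eq:gap}
\gamma_0<\gamma_1<\infty .
\end{equation}
By reflexivity the constant assignment $d$ is a model, so $\gamma_1<\infty$. Since the identity belongs to $\cG$, the number $\gamma_0$ is the optimum of $\alpha$. In the optimal models with $a_d=d$, the variable $a_{d'}$ ranges over
\[
Y=\{\sigma(d'):\sigma\in\cG,\ \sigma(d)=d\}.
\]
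The set $Y\cap S$ is invariant under the idempotent members of $\cC'$. It contains $d'$, and it omits $d$ because each $\sigma$ is injective. By minimality of $S$ it misses $S_1$, which proves \eqref{eq:gap}.

Now perturb the weights of $\alpha$ to generic ones, keeping \eqref{eq:gap}, and scale them to integers. All models attaining $\gamma_i$ then have the same pattern $\pi_i$, and $\pi_0\ne\pi_1$. Fix a coordinate $(z_0,\kappa)$ where they differ, and put $\beta=\pi_0(z_0,\kappa)$.

\smallskip\noindent\emph{Step 4: the reduction.}
For a nonempty Boolean relation $Q$, let $Q^S$ be the set of tuples over $S$ whose vector of class indices lies in $Q$. This set is invariant under the idempotent members of $\cC'$. Let $\widehat Q\in\cO'$ be the relation generated under $\cC'$ by the tuples $(\mathrm{id},\bar q)$ with $\bar q\in Q^S$, where $\mathrm{id}=(c)_{c\in C}$. The first block of every tuple of $\widehat Q$ lies in $\cG$. Moreover $(\mathrm{id},\bar q)\in\widehat Q$ exactly if $\bar q\in Q^S$, because only idempotent operations reproduce $\mathrm{id}$.

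Add the trivial constraint $y\in\{0,1\}$ to $\psi$ for each variable $y$. Introduce one global tuple $\bar a=(a_c)_{c\in C}$, and replace every constraint $Q(\bar y)$ by $\widehat Q(\bar a,\bar y)$. For each variable $y$ of $\psi$, add a fresh copy $\alpha_y$ of $\alpha$ with weights multiplied by $w_0(y)$. In this copy, identify $a_d$ with the global $a_d$, and identify $a_{d'}$ with $y$.

Applying an element of $\cG$, we may assume that a model has $\bar a=\mathrm{id}$; its pattern does not change. The classes of the variables $y$ then form a model $t$ of $\psi$. Every model $t$ of $\psi$ arises in this way, and the least cost at which it arises is
\[
\sum_y w_0(y)\,\gamma_{t(y)}=\gamma_0\sum_yw_0(y)+(\gamma_1-\gamma_0)\sum_yw_0(y)\,t(y).
\]
So in an optimal model, $t$ is optimal and $\alpha_x$ has pattern $\pi_b$. The copy $z$ of $z_0$ in $\alpha_x$ therefore has $\kappa$-value $b\oplus\beta$. Lemma~\ref{lem:sim} turns the construction into a weighted $\Lambda'$-formula with the same property, in which $(z,\kappa)$ has positive weight.

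Finally, read this formula over $\Sigma$. Changing the weight of $(z,\kappa)$ by a small $\varepsilon$ of either sign changes the optimum over $C$, and hence over $\Sigma$, by $\varepsilon(b\oplus\beta)$. So every optimal model $s$ over $\Sigma$ satisfies $\varepsilon\,\kappa(s(z))\ge\varepsilon(b\oplus\beta)$ for both signs of $\varepsilon$. This gives $\kappa(s(z))=b\oplus\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Fix a satisfiable weighted $\cO$-formula with $\LP(\phi,w,F(\phi))<\opt(\phi,w)$. We define a cost system on $\Sigma=\Mod(\phi)$. Its cost functions are $\kappa_v(s)=\chi(s(v))$ for $v\in\var(\phi)$. For each constraint $c=R(v_1,\dots,v_r)$ of $\phi$, its language $\Lambda$ contains
\[
R_c=\{(s_1,\dots,s_r)\in\Sigma^r:(s_1(v_1),\dots,s_r(v_r))\in R\}.
\]
This system is reflexive.

Consider the $\Lambda$-formula $\bigwedge_cR_c(v_1,\dots,v_r)$ with weight $w(v)$ on $(v,\kappa_v)$ and weight $0$ elsewhere. A model $(s_v)_v$ gives the model $v\mapsto s_v(v)$ of $\phi$, of the same cost. So its optimum is at least $\opt(\phi,w)$. By reflexivity, each variable takes every value of $\Sigma$ in some model. For each $v$ and each $d\in F(\phi)_v$, choose $s\in\Sigma$ with $s(v)=d$. These choices carry any solution of the linear program for $\phi$ to a solution of the same value for the new formula. The gap therefore persists. By Theorem~\ref{thm:kkr}, the system has no cyclic fractional polymorphism.

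Every weighted $\Lambda$-formula translates into a weighted formula over the relations of $\phi$. Replace each variable $y$ by a copy of $\phi$ on variables $y_v$. Replace $R_c(y^1,\dots,y^r)$ by $R(y^1_{v_1},\dots,y^r_{v_r})$, and move the weight of $(y,\kappa_v)$ to $y_v$. Models correspond bijectively, with equal costs.

Now take an instance of the problem in Theorem~\ref{thm:or} with its standard weights. Apply Lemma~\ref{lem:reflexive}, then this translation, and then Lemma~\ref{lem:unweight}. Depending on $\beta$, this reduces a $\ThetaP$-complete problem or its complement to $\cms(\Gamma,T)$.
\end{proof}

\section{Easy models and jumps}\label{sec:jumps}

We return to the system $(D,\Gamma,\{\chi\})$. Invariance now refers to $\cC$, and $\langle\cdot\rangle$ denotes the generated invariant set. The set of models of a $\Gamma$-formula is invariant.

\begin{defi}
An $(m+4)$-ary operation $g\in\cC$ is \emph{Siggers with $m$ parameters} if $g(p;\cdot,\cdot,\cdot,\cdot)$ is a Siggers operation for every $p\in D^m$. Let $m\ge1$, let $z_1,\dots,z_m,t\in D^V$ and put $\bar z=(z_1,\dots,z_m)$. We call $t$ \emph{easy over $\bar z$} if $g(\bar z;t,t,t,t)=t$ for some such $g$.
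\end{defi}

In the tight case, we can bound the cost of all easy models from below at once.

\begin{lem}\label{lem:test}
Let $(\Gamma,T)$ be tight, let $m\ge 1$, and let $B\in\cO$ be unary. Given a weighted $\Gamma$-formula $(\phi,w)$, a variable $x$ and an $m$-tuple $\bar z$ of models, one can compute in polynomial time a value $\lambda_B(\bar z)\in\mathbb Q\cup\{\infty\}$ such that
\[
\min\{\cost(s):s\in\Mod(\phi),\ s(x)\in B\}\ \le\ \lambda_B(\bar z)\ \le\ \cost(t)
\]
for every model $t$ that is easy over $\bar z$ and has $t(x)\in B$. The first inequality holds even if there is no such $t$.
\end{lem}
\begin{proof}
There are finitely many Siggers operations $g$ with $m$ parameters. Fix one, and put $e_p(d)=g(p;d,d,d,d)$. Choose $k$ such that $e_p^{2k}=e_p^k$ for all $p$, and let $D_p$ be the range of $e_p^k$. The operation
\[
g'(p;\bar y)=e_p^{2k-1}(g(p;\bar y))
\]
lies in $\cC$. For each $p$, it restricts to an idempotent Siggers operation on $D_p$.

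Restrict each variable $v$ of $\phi$ to $D_{\bar z(v)}$. As the $z_j$ are models, each restricted constraint is preserved when $g'(\bar z(v);\cdot)$ is applied in the coordinate of $v$. We can regard the result as an instance over the domain $\prod_pD_p$, by reading $v$ in the factor $p=\bar z(v)$. It is then an instance of a fixed finite language with an idempotent Siggers polymorphism. By Theorem~\ref{thm:csp} we can compute the sets
\[
L^g_v=\{s(v):s\text{ is a model of the restricted instance and }s(x)\in B\}.
\]
Put $\lambda_B(\bar z)=\min_g\LP(\phi,w,L^g)$.

If $g(\bar z;t,t,t,t)=t$, then $t(v)\in D_{\bar z(v)}$ for all $v$. This gives the second inequality. For the first, note that $L^g_v\subseteq F(\phi\wedge B(x))_v$. If $\phi\wedge B(x)$ is unsatisfiable, all these sets are empty. Otherwise we apply tightness to this formula.
\end{proof}

A model that is not easy gives a hardness gadget. We will add up the costs of many such gadgets, so we need to know their behaviour exactly.

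\begin{defi}
A \emph{jump} is a pair $Z^0\subsetneq Z^1\subseteq D^V$ of nonempty invariant sets with the following property. For some finite $\Delta\subseteq\cO$, there is a polynomial-time map from graphs to $\Delta$-formulas such that the models of the formula, projected to $V$, form $Z^1$ if the graph is 3-colourable and $Z^0$ otherwise.
\end{defi}

\begin{lem}\label{lem:jump}
If $t$ is not easy over $\bar z$, then there is a jump $(Z^0,Z^1)$ with $z_1,\dots,z_m\in Z^0$ and $Z^1=\langle\bar z,t\rangle$.
\end{lem}
\begin{proof}
Let $\mathcal M$ consist of all $g\in\cC$, of any arity $m+n$ with $n\ge1$, such that $g(\bar z;t,\dots,t)=t$. View $g$ as an $n$-ary operation on the finite set of maps $D^m\to D$, sending $f_1,\dots,f_n$ to $p\mapsto g(p;f_1(p),\dots,f_n(p))$. Then $\mathcal M$ is a clone, and by assumption it has no Siggers operation. By Theorem~\ref{thm:clones}(a) it has a coordinate selector $\xi$.

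For a simple graph $G$ with at least one vertex, we build a formula $X_G$. Besides $V$, its variables form a table $f_i$ of arity $m+3$ for each vertex $i$, and a table $g_{ij}$ of arity $m+6$ for each ordered pair of adjacent vertices. Each table is constrained to be a member of $\cC$, which is possible by \eqref{eq:galois}. For all arguments, all $v\in V$ and all vertices $i$ and ordered edges $ij$, we add the equality constraints
\begin{align*}
f_i(p;y_1,y_2,y_3)&=g_{ij}(p;y_1,y_1,y_2,y_2,y_3,y_3),\\
f_j(p;y_1,y_2,y_3)&=g_{ij}(p;y_2,y_3,y_1,y_3,y_1,y_2),\\
v&=f_i(\bar z(v);t(v),t(v),t(v)).
\end{align*}
The last six positions of $g_{ij}$ correspond to the six ordered pairs of distinct colours.

Let $Z(G)$ be the projection of $\Mod(X_G)$ to $V$. It is invariant and contained in $Z^1=\langle\bar z,t\rangle$. It contains each $z_\ell$, since all tables may be the projection to the $\ell$-th parameter. A 3-colouring of $G$ gives a model whose tables are projections to non-parameter positions; then $t\in Z(G)$, and so $Z(G)=Z^1$. Conversely, a model that projects to $t$ has all its tables in $\mathcal M$, and then $i\mapsto\xi(f_i)$ is a 3-colouring. Finally, if $G$ has a homomorphism to $G'$, then tables can be pulled back along it, so $Z(G')\subseteq Z(G)$.

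Among all graphs that are not 3-colourable, choose $G_0$ with $Z^0=Z(G_0)$ maximal under inclusion. Map $G$ to $X_{G\times G_0}$, where $\times$ is the categorical product. If $G$ is 3-colourable, so is the product, and we obtain $Z^1$. Otherwise we use the theorem of El-Zahar and Sauer \cite{ES}: the product of two graphs that are not 3-colourable is not 3-colourable. Since $G\times G_0$ maps to $G_0$, we have $Z(G\times G_0)\supseteq Z^0$, and maximality gives equality.
\end{proof}

\section{Classification of \cms\ over finite domains}\label{sec:class}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $D$ be a finite set, $T\subseteq D$, and $\Gamma$ a constraint language over $D$. Then $\cms(\Gamma,T)$ is
\begin{enumerate}
\item in $\PP$, or
\item $\NP$-complete, or
\item $\coNP$-complete, or
\item both $\NP$-hard and $\coNP$-hard, and decidable with at most $|D|+|T|\cdot|D\setminus T|$ queries to an $\NP$-oracle, or
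\item $\ThetaP$-complete.
\end{enumerate}
\end{thm}

The five cases are mutually exclusive unless the polynomial hierarchy collapses. In view of Proposition~\ref{prop:gap}, it remains to treat tight pairs.

A \emph{weighted jump} is a jump together with weights on $V$ and a variable $x\in V$. All other variables of its formulas receive weight $0$. It is \emph{rising} if $Z^0$ answers no and $Z^1$ answers yes, and \emph{falling} if $Z^0$ answers yes and $Z^1$ answers no. By Lemma~\ref{lem:unweight}, a rising jump makes $\cms(\Gamma,T)$ $\NP$-hard and a falling jump makes it $\coNP$-hard. The next proposition provides the upper bounds for the first three cases.

\begin{prop}\label{prop:low}
Let $(\Gamma,T)$ be tight.
\begin{enumerate}
\item[(a)] If there is no falling jump, then $\cms(\Gamma,T)$ is in $\NP$.
\item[(b)] If there is no rising jump and $\Gamma$ has a Siggers polymorphism, then it is in $\coNP$.
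\item[(c)] If there is no jump of either kind and $\Gamma$ has a Siggers polymorphism, then it is in $\PP$.
\end{enumerate}
\end{prop}
\begin{proof}
Give the input $(\phi,x)$ its standard weights. Call a model $z$ \emph{stable} if $\lambda_D(z)\ge\cost(z)$. By Lemma~\ref{lem:test}, stability can be checked in polynomial time, and optimal models are stable.

Suppose that $z$ is stable but the truth of $z(x)$ differs from the answer of $\Mod(\phi)$. Choose a minimal invariant set $Z^1$ with $z\in Z^1\subseteq\Mod(\phi)$ whose answer differs from the truth of $z(x)$. Let $t$ be a cheapest member of $Z^1$. Then $\cost(t)<\cost(z)$, so $t$ is not easy over $z$. Since $t$ is also cheapest in $\langle z,t\rangle$, minimality gives $Z^1=\langle z,t\rangle$. Lemma~\ref{lem:jump} gives a jump $(Z^0,Z^1)$ with $z\in Z^0$. Again by minimality, the answer of $Z^0$ agrees with the truth of $z(x)$. So the jump is falling if $z(x)$ is true, and rising if it is false.

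In case (a), the instance is therefore positive exactly if some stable model makes $x$ true. In case (b), it is negative exactly if $\phi$ is unsatisfiable or some stable model makes $x$ false, and satisfiability is decidable in polynomial time.

In case (c), the two sets of any jump have the same minimum cost under all weights. Otherwise their minimum costs would also differ under some generic weights. The cheapest members of $Z^0$ and of $Z^1$ would then have two different patterns, and a variable where these differ would make the jump rising or falling.

If $\phi$ is satisfiable, compute any model $z$. Let $Z^1$ be minimal among the invariant subsets of $\Mod(\phi)$ that contain $z$ and an optimal model $t$. Then $Z^1=\langle z,t\rangle$. If $t$ were not easy over $z$, Lemma~\ref{lem:jump} would give a smaller set $Z^0$ that contains $z$ and an optimal model. So $t$ is easy, and $\lambda_D(z)=\opt(\phi,w)$. The parity of this number is the answer.
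\end{proof}

We turn to the border between the last two cases. Given weights and a variable $x$, the \emph{profile} of a set $Z$ of assignments is the function
\[
u_Z(d)=\min\{\cost(s):s\in Z,\ s(x)=d\}
\]
on the set of values that $x$ takes in $Z$. For a unary relation $E\in\cO$, let $\cU_E\subseteq\mathbb Q^E$ be the set of all profiles $u_{\Mod(\phi)}$, where $(\phi,w)$ is a weighted $\cO$-formula with $F(\phi)_x=E$. This set is closed under multiplication by nonnegative rationals. It is closed under addition, since two formulas can be glued at $x$. It contains $\chi$, restricted to $E$. The set on which a member of $\cU_E$ attains its minimum belongs to $\cO$.

\begin{defi}
Let $a\in E\cap T$ and $b\in E\setminus T$. The pair $(a,b)$ is \emph{critical for $E$} if some $u\in\cU_E$ has $u(a)<u(b)$, and there is $W\in\cO$ with $a,b\in W\subseteq E$ such that every member of $\cU_E$ is constant on $W\cap T$ and on $W\setminus T$.
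\end{defi}

In this situation $W\cap T$ and $W\setminus T$ belong to $\cO$, since they are the sets where $u$ and $\chi$, respectively, attain their minimum on $W$. Call a profile \emph{untied} if it never takes the same value on a true and a false element. Standard weights give untied profiles. Write $\ell_{cd}(u)=u(c)-u(d)$.

\begin{lem}\label{lem:critical}
Let $u,u'\in\cU_E$ be untied. If $u$ attains its minimum in $T$ and $u'$ attains its minimum outside $T$, then $\ell_{ab}(u)$ and $\ell_{ab}(u')$ have opposite signs for some critical pair $(a,b)$.
\end{lem}
\begin{proof}
Regard the $\ell_{cd}$ as linear forms on the span $U$ of $\cU_E$. We add one vector $r\in\cU_E$ to both $u$ and $u'$, subject to two conditions. First, $r$ is so small that no sign $\ell_{ab}$ with $a$ true and $b$ false changes. Second, the line through $u+r$ and $u'+r$ avoids the common kernel of any two linearly independent forms $\ell_{cd},\ell_{c'd'}$. The second condition excludes only finitely many proper affine subspaces of $U$. Since $\cU_E$ is a convex cone that spans $U$, such an $r$ exists.

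At some rational point $u^*\in\cU_E$ of the segment from $u+r$ to $u'+r$, the minimum is attained both at a true element $a$ and at a false element $b$. Let $W\in\cO$ be the set where $u^*$ is minimal. All forms $\ell_{cd}$ with $c,d\in W$ vanish at $u^*$, so no two of them are independent. As $\ell_{ab}(\chi)=1$, we get $\ell_{cd}=\ell_{cd}(\chi)\,\ell_{ab}$ on $U$. Hence $\ell_{cd}=0$ on $U$ if $c,d\in W$ are both true or both false. The form $\ell_{ab}$ vanishes at $u^*$ but at neither endpoint, so it has opposite signs at the endpoints. In particular it is negative at one of them, and $(a,b)$ is critical.
\end{proof}

A weighted jump \emph{raises} $\ell_{ab}$ \emph{over $E$} if the profiles $u^0,u^1$ of its two sets both have domain $E$ and $\ell_{ab}(u^1)>\ell_{ab}(u^0)$. Both profiles then lie in $\cU_E$.

\begin{prop}\label{prop:two}
Let $(a,b)$ be critical for $E$. If some weighted jump raises $\ell_{ab}$ over $E$ and another raises $\ell_{ba}$ over $E$, then $\cms(\Gamma,T)$ is $\ThetaP$-hard.
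\end{prop}
\begin{proof}
Take an instance $(\psi,y)$ of the problem in Theorem~\ref{thm:or}, with $n$ variables. For $0\le k\le n$, construct a graph $G_k$ that is 3-colourable exactly if $\psi$ has a model of cardinality at most $k$ with $y=1$. Construct $H_k$ in the same way for $y=0$. Let $N_G$ and $N_H$ be the numbers of 3-colourable graphs in the two lists. The instance is positive exactly if $N_G\ge N_H$.

Scale the weights of the two jumps so that they change $\ell_{ab}$ by $+1$ and by $-1$, respectively. Apply the first jump to every $H_k$ and the second to every $G_k$, and glue all the resulting formulas at $x$. The profile $u$ of this formula satisfies $\ell_{ab}(u)=\gamma+N_H-N_G$, where $\gamma$ is $n+1$ times a fixed rational number.

The cone $\cU_E$ contains a fixed profile with $\ell_{ab}=1$, namely $\chi$. By criticality it also contains one with $\ell_{ab}=-1$. Gluing on a formula for a suitable multiple of one of these, we obtain
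\[
\ell_{ab}(u)=N_H-N_G-\tfrac12 .
\]
Finally add the constraint $W(x)$. As $u$ is constant on $W\cap T$ and on $W\setminus T$, the resulting instance is decided, and it answers yes exactly if $N_G\ge N_H$. Its relations come from a fixed finite subset of $\cO$. Its weights are polynomially bounded and have a fixed common denominator. So Lemma~\ref{lem:unweight} applies.
\end{proof}

\begin{prop}\label{prop:bounded}
Let $(\Gamma,T)$ be tight, and suppose that the hypothesis of Proposition~\ref{prop:two} fails for every $E$ and every pair critical for $E$. Then $\cms(\Gamma,T)$ is decidable with at most $|D|+|T|\cdot|D\setminus T|$ queries to an $\NP$-oracle.
\end{prop}
\begin{proof}
Give the input $(\phi,x)$ its standard weights. With $|D|$ queries we determine $E=F(\phi)_x$, and we reject if $E$ is empty. Let $u\in\cU_E$ be the profile of $\Mod(\phi)$. By Lemma~\ref{lem:critical}, the answer is determined by $E$ and the signs of $\ell_{ab}(u)$ for the critical pairs. It can therefore be read from a fixed finite table. We show that each sign can be found with one query.

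Fix a critical pair, and name its elements $a,b$ in such an order that no weighted jump raises $\ell_{ab}$ over $E$. Let $B\in\cO$ be the one of $W\cap T$ and $W\setminus T$ that contains $b$. A \emph{certificate} is a tuple $\bar z=(z_d)_{d\in E}$ of models such that $z_d(x)=d$ for all $d$ and
\[
\lambda_B(\bar z)\ge\cost(z_b).
\]
Certificates can be checked in polynomial time. We claim that
\begin{equation}\label{eq:cert}
\ell_{ab}(u)=\min\{\cost(z_a)-\cost(z_b):\bar z\text{ is a certificate}\}.
\end{equation}
Given \eqref{eq:cert}, a single $\NP$-query decides whether $\ell_{ab}(u)<0$. This gives the sign, because $u$ is untied.

If each $z_d$ has cost $u(d)$, then $\bar z$ is a certificate, by Lemma~\ref{lem:test} and because $u$ is constant on $B$. So the right side of \eqref{eq:cert} is at most the left side.

Suppose now that some certificate has $\gamma:=\cost(z_a)-\cost(z_b)<\ell_{ab}(u)$. Choose a minimal invariant set $Z^1\subseteq\Mod(\phi)$ that contains all $z_d$ and satisfies $\ell_{ab}(u_{Z^1})>\gamma$. Let $t$ be a cheapest member of $Z^1$ with $t(x)=b$. Since $u_{Z^1}(a)\le\cost(z_a)$, we have
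\[
\cost(t)=u_{Z^1}(b)<u_{Z^1}(a)-\gamma\le\cost(z_b)\le\lambda_B(\bar z).
\]
Hence $t$ is not easy over $\bar z$. Passing from $Z^1$ to $\langle\bar z,t\rangle$ leaves the profile unchanged at $b$ and cannot lower it at $a$. So $Z^1=\langle\bar z,t\rangle$ by minimality.

Lemma~\ref{lem:jump} gives a jump $(Z^0,Z^1)$ such that $Z^0$ contains all $z_d$. Both profiles have domain $E$. By minimality,
\[
\ell_{ab}(u_{Z^0})\le\gamma<\ell_{ab}(u_{Z^1}).
\]
This jump raises $\ell_{ab}$ over $E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(\Gamma,T)$ is not tight, or if Proposition~\ref{prop:two} applies, we are in case~5. Otherwise Proposition~\ref{prop:bounded} gives the bound on the number of queries.

If the problem has no positive instance, it is in $\PP$. Suppose that it has one. Taking disjoint unions with that instance reduces $\sat(\Gamma)$ to $\cms(\Gamma,T)$. So the problem is $\NP$-hard if there is a rising jump or $\Gamma$ has no Siggers polymorphism, and it is $\coNP$-hard if there is a falling jump. If both conditions hold, we are in case~4. If only the first, only the second, or neither holds, then parts (a), (b) and (c) of Proposition~\ref{prop:low} give cases 2, 3 and 1, respectively.
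\end{proof}

The tractable case has a simple description.

\begin{prop}\label{prop:easy}
Assume $\PP\neq\NP$. Then $\cms(\Gamma,T)$ is in $\PP$ if and only if it has no positive instance or $(D,\Gamma,\{\chi\})$ has a cyclic fractional polymorphism.
\end{prop}
\begin{proof}
By the dichotomy for valued constraints \cite{KKR,KO,Bul,Zhu}, a cyclic fractional polymorphism exists exactly if $\opt(\phi,w)$ is computable in polynomial time for integer weights in unary, with value $\infty$ for unsatisfiable $\phi$. If it is so computable, the parity of the optimum under standard weights solves our problem.

Conversely, suppose that the problem is in $\PP$ and has a positive instance. Then $\sat(\Gamma)$ is in $\PP$. For satisfiable $\phi$, raise the weights from $0$ to $w$ in unit steps. As a function of $w(v)$, the optimum has the form $\min(i,j+w(v))$ with $i,j\in\mathbb N\cup\{\infty\}$. So it increases between $w(v)=k$ and $w(v)=k+1$ by $1$ or by $0$, according as the decided instance with $w(v)=k+\frac12$ and query variable $v$ answers yes or no. Lemma~\ref{lem:unweight} lets us compute each increment.
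\end{proof}

The two-way dichotomy of \cite{CPW} extends to every language for which Theorem~\ref{thm:csp} gives an algorithm for satisfiability with prescribed values.

\begin{cor}\label{cor:taylor}
If $\Gamma$ has an idempotent Siggers polymorphism, then $\cms(\Gamma,T)$ is in $\PP$ when $(\Gamma,T)$ is tight, and $\ThetaP$-complete otherwise.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:csp} we can compute $F(\phi)$. In the tight case the linear program then gives the optimum under standard weights. The other case is Proposition~\ref{prop:gap}.
\end{proof}

By Theorem~\ref{thm:clones}(a), this covers all languages with a majority, semilattice or Mal'tsev polymorphism. These are the many-valued analogues of the Krom, Horn and affine fragments.

For large weights, tightness marks a further border.

\begin{cor}\label{cor:binary}
Consider the variant of $\cms(\Gamma,T)$ in which the input includes positive integer weights in binary and cost replaces cardinality. It is $\DeltaP$-complete if $(\Gamma,T)$ is not tight. Otherwise it falls under one of the five cases of Theorem~\ref{thm:main}.
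\end{cor}
\begin{proof}
Binary search gives membership in $\DeltaP$. It is $\DeltaP$-hard to determine the last bit of the lexicographically least model of a satisfiable 3-CNF formula \cite{Kre,CPW}. With weights $2^{n-1},\dots,2,1$, this is a decided instance. If $(\Gamma,T)$ is not tight, apply the reduction of Proposition~\ref{prop:gap} to it, but omit the copying of variables in Lemma~\ref{lem:unweight}.

In the tight case, double all weights and subtract $1$ from the weight of $x$. The result has the properties of standard weights that we used. Hence the algorithms of this section work unchanged. Moreover $F(\phi)$ can be found with one round of queries, so the problem is in $\ThetaP$. The lower bounds already hold for unit weights.
\end{proof}

\section{Inside the Boolean hierarchy}\label{sec:bh}

Example~\ref{ex:conp} realizes case~3 of Theorem~\ref{thm:main}. The choice $T=D$ gives the satisfiability problem, and hence realizes case~2. We now look more closely at case~4.

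Let $\mathbf A_1,\dots,\mathbf A_k$ be relational structures of one finite signature, with disjoint nonempty finite domains $A_i$. Put $A=\bigcup_iA_i$, $D=A\times\{0,1\}$ and $T=A\times\{1\}$. The elements of $A_i\times\{0,1\}$ form \emph{level $i$}. The language $\Gamma(\mathbf A_1,\dots,\mathbf A_k)$ consists of
\begin{itemize}
\item for each relation symbol $R$, the set of tuples whose first components form a tuple of $\bigcup_iR^{\mathbf A_i}$;
\item the binary relation of lying in the same level;
\item the unary relations $U_i=D\setminus(A_i\times\{0\})$ for $1\le i\le k$.
\end{itemize}
In any model, a connected component of a formula lies in a single level. Level $i$ is feasible for the component exactly if its constraints of the first kind form a structure with a homomorphism to $\mathbf A_i$. In a cheapest model at that level, the true variables are exactly those constrained by $U_i$.

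\begin{prop}\label{prop:levels}
For every $k\ge1$, some problem $\cms(\Gamma,T)$ is $\BH_k$-complete.
\end{prop}
\begin{proof}
Let $\mathbf A_i$ have three elements and binary relations $E_1,\dots,E_k$, where $E_i$ is disequality and the others are full.

For hardness, take $\NP$-sets $L_1\supseteq\dots\supseteq L_k$. Map an input word to disjoint graphs $G_1,\dots,G_k$ such that $G_i$ is 3-colourable exactly if the word is in $L_i$, and write $G_i$ with the symbol $E_i$. Add a variable $x$ constrained by $U_i$ for all odd $i$. For each $i$, add $2(k-i)$ variables constrained by $U_i$ alone. Force all variables into the same level. Higher levels are strictly cheaper, so the highest feasible level is chosen. Thus the instance is positive exactly if the word lies in an odd number of the $L_i$.

For membership, sort the levels by their cost for the component of $x$, breaking ties in favour of levels that make $x$ true. Let $\varepsilon_j$ be the truth value of $x$ at the $j$-th level in this order, and put $\varepsilon_{k+1}=0$. Let $N_j$ be the $\NP$-condition that all other components are satisfiable and one of the first $j$ levels is feasible. The instance is positive exactly if an odd number of the indices $j\le k$ with $\varepsilon_j\ne\varepsilon_{j+1}$ satisfy $N_j$. The conditions ``at least $r$ of these indices satisfy $N_j$'', for $1\le r\le k$, are the required $\NP$-sets.
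\end{proof}

It is natural to ask for the exact level for each language. This leads to promise problems, much as the $\DP$-completeness of exact four-colourability \cite{Rothe} rests on the hardness of approximate colouring. For finite structures with a homomorphism $\mathbf A\to\mathbf B$, the problem $\mathrm{PCSP}(\mathbf A,\mathbf B)$ is to accept the structures that map to $\mathbf A$ and to reject those that do not map to $\mathbf B$. The classification of these problems is a well-known open question \cite{BBKO,KrO}.

\begin{prop}\label{prop:pcsp}
From $\mathbf A\to\mathbf B$ one can construct $(\Gamma,T)$ such that $\cms(\Gamma,T)$ is decidable with one $\NP$-query if $\mathrm{PCSP}(\mathbf A,\mathbf B)$ is in $\PP$, and is $\DP$-hard if $\mathrm{PCSP}(\mathbf A,\mathbf B)$ is $\NP$-hard.
\end{prop}
\begin{proof}
Add a new binary symbol $E$. Let $\mathbf A_1$ be $\mathbf A$ together with three new elements on which $E$ forms a triangle. Let $\mathbf A_2$ be $\mathbf B$ with $E$ full. Let $\mathbf A_3$ have one element and all relations full. Then $\mathbf A_1\to\mathbf A_2\to\mathbf A_3$. We take $\Gamma=\Gamma(\mathbf A_1,\mathbf A_2,\mathbf A_3)$.

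Every formula is satisfiable, so the answer can be computed once we know which of levels 1 and 2 are feasible for the component of $x$. Suppose that the promise problem has a polynomial-time algorithm, and run it on this component without the $E$-constraints. If it accepts, level~2 is feasible. If it rejects, level~1 is infeasible. One query settles the other level.

Suppose now that the promise problem is $\NP$-hard. We reduce from the $\DP$-complete problem of deciding whether a propositional formula $\psi$ is satisfiable and a graph $G$ is not 3-colourable. Map $\psi$ to a structure that maps to $\mathbf A$ if $\psi$ is satisfiable, and does not map to $\mathbf B$ otherwise. Add a disjoint copy of $G$, written with $E$. Add a variable $x$ constrained by $U_2$ and two variables constrained by $U_3$, and force all variables into the same level. The three levels cost $0$, $1$ and $2$. So $x$ is true exactly if level~2 is feasible and level~1 is not, which is the required condition.
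\end{proof}

The two outcomes exclude each other unless the polynomial hierarchy collapses. Under this assumption, knowing the exact level of every problem $\cms(\Gamma,T)$ would rule out either tractability or $\NP$-hardness for each promise problem.

\section{Conclusion}

\begin{table}[ht]
\centering
\caption{Possible complexities of \cms.}\label{tab}
\smallskip
\begin{tabular}{|p{4.7cm}|p{6.3cm}|l|}
\hline
Languages & Complexity & Reference\\
\hline
Boolean, Krom & in $\PP$ or $\ThetaP$-complete & \cite{CPW}\\
Boolean, arbitrary & in $\PP$ or $\ThetaP$-complete & \cite{COS}\\
\hline
Finite domain, idempotent Siggers polymorphism & in $\PP$ or $\ThetaP$-complete & Corollary~\ref{cor:taylor}\\
\hline
Finite domain, arbitrary & in $\PP$; complete for $\NP$, $\coNP$ or $\ThetaP$; or in the Boolean hierarchy and hard for both $\NP$ and $\coNP$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
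\end{table}

We have classified \cms\ over all finite domains; Table~\ref{tab} compares the outcome with the earlier results. Two mechanisms account for $\ThetaP$-hardness. One is an integrality gap that remains after all infeasible values are removed. The other is a pair of $\NP$-hard conditions that move the same cost comparison in opposite directions. If neither is present, a constant number of $\NP$-queries suffices.

Two questions remain. First, we have not determined the exact complexity in case~4 of Theorem~\ref{thm:main}. Proposition~\ref{prop:pcsp} shows that this question involves all promise constraint satisfaction problems. Second, the criterion for tractability in Proposition~\ref{prop:easy} is algebraic, whereas the other cases are separated by conditions that quantify over all formulas or jumps. We have not shown that these conditions can be decided from $\Gamma$ and $T$.

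\end{document}
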